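\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dlog}{\operatorname{Derlog}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Free Divisors beyond Block Representations]{Solvable Groups and Free Divisors beyond Block Representations: An Optimal Completion of the Pfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}

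\begin{document}

\begin{abstract}
Damon and Pike proved that block representations give linear free divisors, and used them to place varieties of singular matrices inside free divisors. We give a necessary and sufficient condition for an invariant hypersurface in any prehomogeneous vector space to be free, and we identify block decompositions with chains of free divisors. For solvable groups, every linear free divisor of dimension at most $5$ comes from a maximal block representation; this fails in every higher dimension.

For $m\times m$ skew-symmetric matrices, Damon and Pike had to adjoin $m-3$ nonlinear vector fields to a solvable linear Lie algebra. We prove that the least possible number is exactly $\lfloor m/2\rfloor-1$. In particular, for $m\geq4$ no solvable subgroup of $\GL_m(\C)$ defines a linear free divisor on this space, as they suspected.
\end{abstract}

\maketitle

\section*{Introduction}

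The method of Damon and Pike \cite{DP,DP2} for computing the vanishing topology of a matrix singularity begins by enlarging the variety of singular matrices to a free divisor. Their free divisors come from representations $V$ of connected linear algebraic groups $G$ with $\dim G=\dim V$ and an open orbit. If $V$ is a ``block representation'', the complement $\cE$ of the open orbit is a linear free divisor, defined by the product of the determinants of the blocks \cite[Thm.~2.9]{DP}. Solvable groups provide such representations for symmetric and for general matrices.

The skew-symmetric case is different. There, \cite[Thm.~8.1]{DP} constructs a free divisor by adjoining $m-3$ nonlinear vector fields to a solvable subalgebra of $\mathfrak{gl}_m$. It is suggested in \cite[\S8]{DP} that a solvable linear group alone may not suffice. In this paper we determine how far the block method reaches, and how many nonlinear vector fields are really needed.

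Linear free divisors were introduced by Buchweitz and Mond \cite{BM}, and classified for $\dim V\leq4$ in \cite{GMNS}. Brion characterized them by their orbits and isotropy groups in codimension one (see \cite[Thm.~2.1]{GMS}). Pike generalized this criterion \cite{P1}, and showed that the number of components is $\dim G/[G,G]$ \cite{P2}. Our results in \S\ref{S:crit} are elementary and close in spirit to these. In Theorem \ref{T:factor} we obtain the reduced equation of $\cE$ without any block structure. In Theorem \ref{T:free} we also drop equidimensionality, and decide when an invariant hypersurface is free, linearly or not. It follows that block decompositions are the same as chains of free divisors inside $\cE$.

In \S\ref{S:conv} we use this to settle the converse of the Damon--Pike theorem for solvable groups. If $\dim V\leq5$, every solvable linear free divisor has a block decomposition with one block for each component. This is false in every dimension $\geq6$ (Theorem \ref{T:five}). Indeed, a new modification of the LU factorization gives solvable linear free divisors with arbitrarily many components and at most two blocks (Theorem \ref{T:LU}).

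Our main result, Theorem \ref{T:main}, concerns skew-symmetric matrices. The minimal number of vector fields which must be adjoined to the Lie algebra of a solvable subgroup of $\GL_m(\C)$ to obtain a free divisor is
\[
\left\lfloor\frac m2\right\rfloor-1=\left\lceil\frac{m-3}2\right\rceil .
\]
The lower bound is proved in \S\ref{S:lower}. It holds for all solvable subgroups and all germs of free divisors. In \S\ref{S:upper} we attain it by an explicit homogeneous free divisor containing all the leading Pfaffian hypersurfaces. We do not determine the minimum for nonsolvable groups; see Remark \ref{R:nonsolv}.

\section{Preliminaries on Free Divisors and Representations}

\subsection*{Saito's Criterion}
Let $D$ be a hypersurface germ at $0$ in an $n$-dimensional complex vector space $V$, with reduced equation $f$. The module $\dlog(D)$ consists of the vector fields $\zeta$ with $\zeta(f)\in(f)$, and $D$ is \emph{free} if this module is free. The coefficients of a list of vector fields form its \emph{coefficient matrix}. By Saito \cite{Sa}, the coefficient determinant of $n$ elements of $\dlog(D)$ is a multiple of $f$, and the elements form a basis exactly when it is a unit multiple. When $f$ is homogeneous we may use polynomial vector fields and homogeneous bases. The \emph{degree} of a vector field will mean the degree of its coefficients, so linear vector fields have degree $1$.

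\subsection*{Prehomogeneous Spaces and Block Representations}
Let $V$ be a representation of a connected complex linear algebraic group $G$. Each $X\in\g$ defines a linear \emph{representation vector field} $\xi_X$. If there is an open orbit, its complement $\cE$ is the \emph{exceptional orbit variety}. Let $f_1,\dots,f_r$ be irreducible equations of the hypersurface components of $\cE$. We use the following facts from \cite[\S4]{SK}. The $f_i$ are algebraically independent homogeneous semi-invariants. Every semi-invariant polynomial is a scalar times a monomial in them. Their characters $\chi_i$ form a basis of the group of characters that are trivial on a generic isotropy group.

In this paper, \emph{equidimensional} means that $\dim G=\dim V$ and that there is an open orbit. The coefficient determinant $\delta$ of a basis of $\g$ then has degree $n$ and zero set $\cE$. If $\delta$ is reduced, we say that $G$ \emph{defines the linear free divisor} $\cE$, and we call $\dim V$ its dimension.

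Suppose in addition that $0=W_0\subsetneq\dots\subsetneq W_k=V$ are invariant subspaces, and that the kernels $K_j$ of the actions on $V/W_j$ satisfy $\dim K_j=\dim W_j$. In adapted bases the coefficient matrix is then block triangular. Its diagonal blocks are square, and the determinant $p_j$ of the $j$-th block is a polynomial on $V/W_{j-1}$ \cite[\S2]{DP}. If $\delta=\prod p_j$ is reduced, the $W_j$ form a \emph{block decomposition} and $V$ is a \emph{block representation}. It is \emph{maximal} if each $p_j$ is irreducible. Every linear free divisor has the trivial decomposition with $k=1$, so the question is how far this can be refined.

\subsection*{Unipotent Groups}
\begin{Definition}
A linear action of a unipotent group $N$ on $V$ is \emph{free in codimension one} if the map $\n\to V$, $X\mapsto\xi_X(v)$, is injective for all $v$ outside an algebraic subset of codimension $\geq2$.
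\end{Definition}

The next lemma is a form of the local observation behind Brion's criterion; compare \cite{GMS,P1}.

\begin{Lemma}\label{L:nil}
Let $N$ be unipotent. If the representation vector fields of a basis of $\n$ are part of a basis of $\dlog(D)$ for a free divisor germ $D$, then $N$ is free in codimension one.
\end{Lemma}

\begin{proof}
The set where injectivity fails is an algebraic cone. So it suffices to show that near $0$ it lies in the singular locus of $D$. By coherence, the given basis is also a basis of $\dlog(D)_v$ for $v$ near $0$. Injectivity for $v\notin D$ follows.

At a smooth point $v$ of $D$, choose coordinates with $D=\{x_1=0\}$. Suppose $\xi_X(v)=0$, and write $\xi_X=b_1x_1\partial_1+\sum_{i>1}b_i\partial_i$. Then $b_i(v)=0$ for $i>1$. Also $b_1(v)$ is an eigenvalue of the linear part of $\xi_X$ at $v$, which is nilpotent. Hence $\xi_X\in\mathfrak m_v\dlog(D)_v$, and so $X=0$.
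\end{proof}

\section{Freeness without a Block Structure}\label{S:crit}

Let $\g_1\subset\g$ be the common kernel of the differentials of all characters of $G$. For solvable $G$ this is the Lie algebra of the unipotent radical. We let $q$ be the greatest common divisor of the maximal minors of the coefficient matrix of a basis of $\g_1$, with $q=1$ if $\g_1=0$.

\begin{Thm}\label{T:factor}
For every equidimensional representation, $\dim\g_1=n-r$ and, up to a nonzero scalar,
\[
\delta=q\cdot f_1\cdots f_r .
\]
Thus $\delta/q$ is a reduced equation for $\cE$, and $G$ defines a linear free divisor if and only if $q=1$.
\end{Thm}

\begin{proof}
The generic isotropy group is finite, so the $\chi_i$ generate a subgroup of finite index in the character group. Hence the $d\chi_i$ are linearly independent with common kernel $\g_1$. Complete a basis of $\g_1$ by elements $Y_1,\dots,Y_r$ with $\xi_{Y_j}(f_j)=f_j$ and $\xi_{Y_j}(f_i)=0$ for $i\neq j$.

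Let $v$ be a smooth point of $\cE$, say with $f_1(v)=0$. Evaluating a relation $\sum c_i\,df_i(v)=0$ on $\xi_{Y_j}$ gives $c_j=0$ for $j>1$, and then $c_1=0$. So $f_1,\dots,f_r$ are part of a local coordinate system at $v$. The vector fields from $\g_1$ annihilate the $f_i$. In these coordinates their coefficient matrix therefore has only one nonzero maximal minor $q'$, and the full coefficient determinant is $q'f_1\cdots f_r$. It follows that $\delta$ and $qf_1\cdots f_r$ have the same order along each component of $\cE$. Neither vanishes off $\cE$.
\end{proof}

\subsection*{Arbitrary Prehomogeneous Spaces}
For an invariant hypersurface $D$ with reduced equation $f$, let
\[
W(D)=\{w\in V:\partial_wf=0\},\qquad K(D)=\ker\bigl(G\to\GL(V/W(D))\bigr).
\]
The subspace $W(D)$ is invariant, and $D$ is the pullback of a hypersurface $\overline D$ in $V/W(D)$.

\begin{Thm}\label{T:free}
Let $G$ be a connected linear algebraic group, of any dimension, with an open orbit in $V$. Let $D$ be an invariant hypersurface. Then $\deg D\leq\dim V/W(D)$, and the following are equivalent:
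\begin{itemize}
\item[i)] $D$ is a free divisor;
\item[ii)] $\deg D=\dim V/W(D)$;
\item[iii)] the representation of $G/K(D)$ on $V/W(D)$ is equidimensional, has exceptional orbit variety $\overline D$, and has $q=1$.
\end{itemize}
\end{Thm}

For solvable $G$ the open orbit is affine, so $\cE$ is a hypersurface and the theorem decides whether it is free.

\begin{proof}
Since $D$ is free exactly when $\overline D$ is, we may assume $W(D)=0$ and $G\subset\GL(V)$. As there is an open orbit, some $n$ representation vector fields have a nonzero coefficient determinant. It has degree $n$ and is divisible by $f$, so $\deg f\leq n$.

If $\deg f=n$, these vector fields form a basis of $\dlog(D)$, which gives i). The linear elements of $\dlog(D)$ then form a space of dimension $n$ containing $\g$. Thus $\dim G=n$ and $\delta=f$ up to a scalar, which gives iii). Conversely, iii) implies ii) by Theorem \ref{T:factor}.

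Finally, assume i). The degrees of the $n$ members of a homogeneous basis add up to $\deg f$. Each degree is at least $1$, because $W(D)=0$. Hence $\deg f\geq n$.
\end{proof}

\begin{Corollary}\label{C:chains}
Suppose $G$ defines a linear free divisor $\cE$. Then $D\mapsto W(D)$ gives a bijection between chains of free divisors
\[
\emptyset\neq D_1\subsetneq\dots\subsetneq D_k=\cE
\]
and block decompositions with $k$ blocks. In particular, $V$ is a maximal block representation if and only if the components of $\cE$ can be ordered so that each initial union is free.
\end{Corollary}

\begin{proof}
Given such a chain, Theorem \ref{T:free} shows that the $W(D_j)$ decrease strictly to $0$ and that $\dim K(D_j)=\dim W(D_j)$. Since $\delta$ is reduced, we obtain a block decomposition.

Conversely, for a block decomposition, $p_{j+1}\cdots p_k$ is a reduced semi-invariant on $V/W_j$ of degree $\dim V/W_j$. By Theorem \ref{T:free}, its zero set $D$ is free and $W(D)=W_j$. By iii) of that theorem a free invariant $D$ is determined by $W(D)$, so the two constructions are inverse.
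\end{proof}

\section{Solvable Linear Free Divisors and Maximal Block Representations}\label{S:conv}

\subsection*{A Modified LU Factorization}
Let $m\geq3$, and let $N_m^-$ be the group of unipotent lower triangular $m\times m$ matrices. It has the additive character $\psi(u)=\sum_ku_{k+1,k}$. For $t=\operatorname{diag}(1,\tau,\dots,\tau^{m-1})$ we have $\psi(tut^{-1})=\tau\psi(u)$. So the products $tu$ with $\tau\in\C^*$ and $\psi(u)=0$ form a connected solvable group $H_m$ of dimension $\binom m2$.

Let $B_{m-1}$ be the upper triangular subgroup of $\GL_{m-1}(\C)$. The group $H_m\times B_{m-1}$ acts on the space $M_{m,m-1}$ of $m\times(m-1)$ matrices by $A\mapsto bAc^{-1}$. Let $\Delta_k$ be the leading $k\times k$ minor of $A$, and let $\Delta_k'$ be obtained from it by replacing row $k$ with row $k+1$. We define the polynomial
\[
\Psi=\Delta_1\cdots\Delta_{m-1}\sum_{k=1}^{m-1}\frac{\Delta_k'}{\Delta_k}.
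\]
The character $\psi$ is the usual Whittaker character, and this sum of ratios of minors is familiar from the potentials of Berenstein and Kazhdan \cite{BK}.

\begin{Thm}\label{T:LU}
The group $H_m\times B_{m-1}$ defines a linear free divisor $\cE$ whose $m$ irreducible components have equations $\Delta_1,\dots,\Delta_{m-1},\Psi$. The only nonempty unions of components which are free are $\{\Delta_1=0\}$ and $\cE$. Hence no block decomposition has more than two blocks.
\end{Thm}

\begin{proof}
A matrix with all $\Delta_k\neq0$ is uniquely $A=L\binom U0$ with $L\in N_m^-$ and $U\in B_{m-1}$. Here $L_{k+1,k}=\Delta_k'/\Delta_k$. The element $(tu,c)$ sends $L$ to $tuLt^{-1}$, and $c$ can be used to move $U$ arbitrarily. So the matrices with $\psi(L)\neq0$ form an open orbit.

On the set where all $\Delta_k\neq0$, the polynomial $\Psi$ is a unit times the linear function $\psi(L)$. Moreover $\Psi\equiv\Delta_k'\prod_{j\neq k}\Delta_j\not\equiv0$ modulo $\Delta_k$. Hence $\Psi$ is irreducible. The reduced equation $\Psi\prod\Delta_k$ of $\cE$ has degree $2\binom m2$, which is the dimension of both the space and the group. Thus $\delta$ is reduced.

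We now apply Theorem \ref{T:free} to a union $D$ of components. Suppose $\Psi$ does not occur, and $\Delta_k$ is the largest minor that does. Then $\deg D\leq k(k+1)/2$, while $W(D)$ has codimension $k^2$. So $D$ is free exactly when $k=1$.

If $\Psi$ occurs, we claim $W(D)=0$. Otherwise $W(D)$ contains a nonzero matrix fixed by the unipotent radical. Invariance on the right forces all its columns but the last to vanish. The last column is annihilated by every subdiagonal matrix whose entries have sum $0$. As $m\geq3$, these entries can all be nonzero, so the column is a multiple of $e_m$. This is impossible, because
\[
\partial\Psi/\partial a_{m,m-1}=\Delta_{m-2}\cdot\Delta_1\cdots\Delta_{m-2}\neq0.
\]
Hence $D$ is free only if $\deg D=m(m-1)$, that is, only if $D=\cE$.
\end{proof}

\subsection*{The Sharp Range of Dimensions}

\begin{Thm}\label{T:five}
If a connected solvable group defines a linear free divisor in $V$ and $\dim V\leq5$, then $V$ is a maximal block representation. In every dimension $n\geq6$ there is a counterexample.
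\end{Thm}

\begin{proof}
By the Lie--Kolchin theorem, one of the $f_i$, say $f_1$, is linear. The linear $f_i$ are independent, so any union of the hyperplane components is free. If at most one $f_i$ is nonlinear, we list it last and apply Corollary \ref{C:chains}. For $n\leq5$ the only other case is $n=5$, $r=3$, with $f_2$ and $f_3$ quadratic.

In this case the unipotent radical $N$ has dimension $2$ and is free in codimension one, by Theorem \ref{T:factor}. Consider the $4$-dimensional space $V'=\{f_1=0\}$. The group $G$ has an open orbit in $V'$, since $\dlog(\cE)$ spans the tangent space at each smooth point of $\cE$. The generic $N$-orbit in $V'$ has dimension $2$, and semi-invariants are $N$-invariant. So, up to scalars, $V'$ has at most two irreducible semi-invariants, and one of them is linear.

Up to scalars, there is therefore at most one quadratic semi-invariant on $V'$ which is not a square. The restrictions of $f_2$ and $f_3$ to $V'$ are nonzero and have different characters. Thus one of them, say that of $f_2$, is a square. We obtain $f_2=f_1z+y^2$ with $y$ and $z$ linear. The cubic $f_1f_2$ then depends on three linear forms only, so it defines a free divisor by Theorem \ref{T:free}. Corollary \ref{C:chains} applies again.

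For $n\geq6$, take the product of the case $m=3$ of Theorem \ref{T:LU} with the action of $(\C^*)^{n-6}$ on $\C^{n-6}$. Adjoining any of the new coordinate hyperplanes to $D$ does not change $\dim V/W(D)-\deg D$. So a union involving exactly two of $\Delta_1,\Delta_2,\Psi$ is never free, and the ordering in Corollary \ref{C:chains} does not exist.
\end{proof}

\section{Nonlinear Generators for Skew-Symmetric Matrices}\label{S:lower}

From now on $m\geq4$, and
\[
n=\tbinom m2,\qquad\ell=\lfloor m/2\rfloor,\qquad p=\lfloor(m-1)/2\rfloor .
\]
We regard elements of the space $\Sk_m$ of skew-symmetric matrices as forms on $\C^m$. The group $\GL_m(\C)$ acts on the right by $A\mapsto g^TAg$, so that $\xi_X(A)=X^TA+AX$. This is the transpose of the convention in \cite{DP}.

Write $[k]=\{1,\dots,k\}$. For $I\subset[m]$ of even size, let $P_I$ be the Pfaffian of the principal submatrix indexed by $I$, with $P_\emptyset=1$. We abbreviate $P_{[2k]}$ to $P_k$.

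\begin{Thm}\label{T:main}\hfill
\begin{itemize}
\item[i)] Let $G\subset\GL_m(\C)$ be a connected solvable algebraic group, and let $D$ be a free divisor germ at $0\in\Sk_m$. Suppose $\dlog(D)$ has a basis consisting of the representation vector fields of a basis of $\g$ and $e$ further vector fields. Then $e\geq\ell-1$.
\item[ii)] There is such a pair $(G,D)$ with $e=\ell-1$, in which $D$ is homogeneous and contains the hypersurfaces $\{P_k=0\}$ for $1\leq k\leq\ell$. The further vector fields are homogeneous and nonlinear.
\end{itemize}
\end{Thm}

\begin{Corollary}
For $m\geq4$, no connected solvable subgroup of $\GL_m(\C)$ defines a linear free divisor in $\Sk_m$.

For $m=2\ell$, consider the homogeneous free divisors in $\Sk_m$ which contain $\{\Pf=0\}$ and whose linear logarithmic vector fields form a solvable Lie algebra. The least number of nonlinear members in a homogeneous basis for such a divisor is $\ell-1$.
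\end{Corollary}

\begin{proof}
The first statement holds because $\ell-1>0$. For the second, the connected linear group preserving $D$ preserves $\{\Pf=0\}$. Taking successive singular loci, it preserves the matrices of rank $\leq2$. The connected automorphism group of the Grassmannian of planes in $\C^m$ is $\mathrm{PGL}_m(\C)$ \cite{Ch}, so our group lies in the image of $\GL_m(\C)$. No nonzero constant vector field is tangent to $\{\Pf=0\}$. Hence the linear members of a homogeneous basis form a basis of the Lie algebra of this group, and Theorem \ref{T:main} applies.
\end{proof}

We prove i) in this section and ii) in the next.

\subsection*{Schur Complements}
Suppose $P_I(A)\neq0$. The \emph{Schur complement} $S_I(A)$ is the skew form which has $\C^I$ in its kernel and agrees with $A$ on the $A$-orthogonal complement of $\C^I$. For $J\supset I$ of even size, orthogonal decomposition gives
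\[
P_J(A)=\pm P_I(A)\,P_{J\setminus I}(S_I(A)).
\]
In particular $P_IS_I$ has polynomial entries.

Let $\eta_I$ be the rational vector field with value $S_I(A)$ at $A$. It is the velocity at $t=1$ of $A+(t-1)S_I(A)$, whose Schur complement is $tS_I(A)$. Therefore
\begin{equation}\label{E:schur}
\eta_I(P_J)=\tfrac12(|J|-|I|)P_J\ \text{ if }J\supset I,\qquad
\eta_I(P_J)=0\ \text{ if }|J\setminus I|\leq1 .
\end{equation}
For $I=[2k]$, the field $P_I\eta_I$ is one of the Pfaffian vector fields of \cite[\S8]{DP}.

\subsection*{The Lower Bound}
By Lemma \ref{L:nil}, part i) of Theorem \ref{T:main} follows from the next proposition.

\begin{Proposition}\label{P:bound}
Let $G\subset\GL_m(\C)$ be a connected solvable algebraic group whose unipotent radical $N$ is free in codimension one on $\Sk_m$. Then $\dim G\leq n-\ell+1$.
\end{Proposition}

\begin{proof}
By the Lie--Kolchin theorem we may assume that $G$ lies in the upper triangular group $B$, which has dimension $n+m$. Then $\n$ consists of the elements of $\g$ with zero diagonal. Suppose $\dim G\geq n-\ell+2$. We construct a rational map $\Sk_m\to\g$ with constant nonscalar diagonal, and then show from its residues that the diagonal is scalar.

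\smallskip\noindent\emph{Step 1: Elements preserving an orthogonal splitting.}
Let $C_j=\langle e_{2j-1},e_{2j}\rangle$ for $j\leq\ell$, and let $C_{\ell+1}=\langle e_m\rangle$ if $m$ is odd. Thus $\C^m=C_1\oplus\dots\oplus C_{p+1}$. Put $P=P_1\cdots P_p$.

When $P(A)\neq0$, let $F_j(A)$ be the $A$-orthogonal complement of $C_1+\dots+C_{j-1}$ in $C_1+\dots+C_j$. Then $\C^m=\bigoplus F_j(A)$ is an orthogonal splitting, and some unipotent element of $B$ carries each $C_j$ to $F_j(A)$. So the subgroup $L(A)\subset B$ preserving every $F_j(A)$ has dimension $m+\ell$. It follows that
\[
\mathfrak s(A)=\g\cap\operatorname{Lie}L(A)
\]
has dimension at least $2$.

Let $X\in\operatorname{Lie}L(A)$, and let $\gamma_j$ be the trace of its $j$-th diagonal block. This is also its trace on $F_j(A)$. Since $\dim F_j(A)\leq2$,
\begin{equation}\label{E:trace}
\xi_X(A)=\sum_{j=1}^{p+1}\gamma_j\,(S_{j-1}-S_j),
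\end{equation}
where $S_0=A$, $S_j=S_{[2j]}(A)$ for $1\leq j\leq p$, and $S_{p+1}=0$.

In particular $\xi_X(A)=0$ if $X$ has zero diagonal. Hence, for generic $A$, an element of $\mathfrak s(A)$ is determined by its diagonal. The space of these diagonals depends rationally on $A$. It is the Lie algebra of an algebraic subgroup of the diagonal torus, and there are only countably many of those. So it is constant on a dense open set. Choose a nonscalar element $\lambda$ in it. We obtain a rational map $A\mapsto X(A)\in\mathfrak s(A)$ with constant diagonal $\lambda$.

\smallskip\noindent\emph{Step 2: The map $PX$ is polynomial.}
Fix $X_0\in\g$ with diagonal $\lambda$, and let $X'=P\cdot(X-X_0)$. This is a rational map to $\n$. By \eqref{E:trace}, $\xi_{X'(A)}(A)$ is polynomial in $A$. By Cramer's rule, $X'$ is regular wherever the evaluation map $\n\to\Sk_m$ is injective. This holds outside a set of codimension two, so $X'$ and $PX$ are polynomial. By continuity, whenever $P(A)\neq0$ the matrix $X(A)$ has diagonal $\lambda$ and preserves every $F_j(A)$.

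\smallskip\noindent\emph{Step 3: A family crossing $P_k=0$.}
Fix $1\leq k\leq p$, and let $J_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\Omega=\GL_2(\C)$ if $\dim C_{k+1}=2$, and let $\Omega$ be the space of $2\times1$ matrices otherwise. For $(s,M)\in\C\times\Omega$, define $A(s,M)$ to be the orthogonal sum of the form
\[
\begin{pmatrix}sJ_0&-J_0M\\-M^TJ_0&0\end{pmatrix}
\quad\text{on }C_k\oplus C_{k+1}
\]
and of the form $J_0$ on each other $C_j$ (or $0$ if $\dim C_j=1$). Then $P(A(s,M))$ is $s$ times a unit on $\C\times\Omega$.

A generic point $A$ of $\{P_k=0\}$ is $B$-equivalent to some $A(0,M)$. Indeed, $P_j(A)\neq0$ for all $j\neq k$, so orthogonalization and scaling give the required blocks away from $C_k\oplus C_{k+1}$, and make $C_k$ isotropic. If $\dim C_{k+1}=2$, the pairing of $C_k$ with $C_{k+1}$ is nondegenerate. Adding a vector of $C_k$ to $e_{2k+2}$ then makes $C_{k+1}$ isotropic too.

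Conjugating $G$ by an element of $B$ preserves our hypotheses and does not change $\lambda$. We may therefore assume that evaluation $\n\to\Sk_m$ is injective at some point $A(0,M_0)$.

Let $\mathfrak w$ be the space of strictly upper triangular matrices supported in the block $(k,k+1)$ and the diagonal blocks $j\neq k,k+1$. For $T\in\mathfrak w$, the skew matrix $\xi_T(A(0,M_0))$ is supported in the diagonal block $k+1$. Consequently
\begin{equation}\label{E:line}
\dim(\n\cap\mathfrak w)\leq\dim C_{k+1}-1 .
\end{equation}

\smallskip\noindent\emph{Step 4: The residue of $X$.}
For $s\neq0$, the splitting for $A(s,M)$ has $F_j=C_j$ for $j\neq k+1$, and
\[
F_{k+1}=\{s^{-1}Mv+v:v\in C_{k+1}\},
\]
where $M$ is viewed as a map $C_{k+1}\to C_k$. Thus $X(A(s,M))$ preserves $C_k\oplus C_{k+1}$ and each other $C_j$. On $C_k\oplus C_{k+1}$ it equals
\[
\begin{pmatrix}Y&s^{-1}Z\\0&Y'\end{pmatrix},\qquad Z=MY'-YM .
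\]
Write $Y=\left(\begin{smallmatrix}a&c\\0&b\end{smallmatrix}\right)$, and $Y'=\left(\begin{smallmatrix}a'&c'\\0&b'\end{smallmatrix}\right)$ or $Y'=(a')$. Here $a,b,a',b'$ are entries of $\lambda$, while $c,c'$ are functions of $(s,M)$. We have
\begin{equation}\label{E:Z}
\begin{gathered}
Z_{11}=(a'-a)M_{11}-cM_{21},\qquad Z_{21}=(a'-b)M_{21},\\
Z_{22}=(b'-b)M_{22}+c'M_{21},
\end{gathered}
\end{equation}
where $Z_{22}$, $b'$ and $c'$ are omitted if $\dim C_{k+1}=1$.

By Step 2, $sX(A(s,M))$ is regular on $\C\times\Omega$. So $Z$, $sc$ and $sc'$ are regular. By \eqref{E:Z}, so are $M_{21}c$ and $M_{21}c'$. As $\{s=M_{21}=0\}$ has codimension two, $c$ and $c'$ are themselves regular. Hence, for every $M$, the value of $sX(A(s,M))$ at $s=0$ lies in $\n\cap\mathfrak w$. Its $(k,k+1)$ block is $Z(0,M)$.

We claim that $Z(0,M)=0$. If $\dim C_{k+1}=1$, this is \eqref{E:line}. Otherwise \eqref{E:line} gives $Z(0,M)=\mu(M)Z_0$, with $Z_0\neq0$ constant and $\mu$ regular on $\GL_2(\C)$. Multiplying $Z=MY'-YM$ by the adjugate of $M$ and taking traces gives
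\[
\mu(M)\,\tr\bigl(\adj(M)Z_0\bigr)=(a'+b'-a-b)\det M .
\]
The trace on the left is a nonzero linear form in $M$. It vanishes at some invertible $M$, since the irreducible quadric $\{\det=0\}$ contains no hyperplane. Thus $a'+b'=a+b$, and so $\mu=0$. This proves the claim.

Now \eqref{E:Z} at $s=0$ gives $a'=b$. Taking $M=I$, or $M=(1,0)^T$, it also gives $a'=a$ and, when $b'$ occurs, $b'=b$. So $\lambda$ is scalar on $C_k\oplus C_{k+1}$. This holds for each $k=1,\dots,p$, so $\lambda$ is scalar, a contradiction.
\end{proof}

\begin{Remark}\label{R:nonsolv}
If $G$ is connected but not solvable, Proposition \ref{P:bound} applies to a Borel subgroup $B_G$ and gives $e\geq\ell-1-\dim G/B_G$. We do not know whether the last term can be removed, or whether a nonsolvable group can define a linear free divisor in $\Sk_m$ containing $\{\Pf=0\}$.
\end{Remark}

\section{Free Divisors with the Minimal Number of Nonlinear Generators}\label{S:upper}

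\subsection*{The Solvable Group and its Semi-invariants}
Let $G_m$ consist of the invertible upper triangular matrices $g$ with
\begin{equation}\label{E:G}
g_{i,i+2}=0\ \text{ for all }i,\qquad g_{2k,2k+1}=0\ \text{ for all }k,\qquad g_{12}=g_{m-1,m}=0 .
\end{equation}
These conditions are preserved by products, because one of any two consecutive indices is even. So $G_m$ is the unit group of an algebra of triangular matrices, and is connected and solvable. There are $m+\ell-1$ distinct conditions, so $\dim G_m=n-\ell+1$.

For $j\geq2k$ put $P_{k,j}=P_{[2k-1]\cup\{j\}}$. Thus $P_k=P_{k,2k}$, and we let $Q_k=P_{k,2k+1}$ for $1\leq k\leq p$. For $1\leq k\leq p+1$ define
\[
v_k=\sum_{i=1}^{2k-1}(-1)^{i+1}P_{[2k-1]\setminus\{i\}}\,e_i .
\]
The expansion formula for Pfaffians gives
\begin{equation}\label{E:v}
A(v_k,e_j)=0\ \text{ for }j<2k,\qquad A(v_k,e_j)=P_{k,j}\ \text{ for }j\geq2k .
\end{equation}
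The vector $v_k$ spans the kernel of $A$ on $\C^{[2k-1]}$ unless that kernel has dimension $\geq3$, in which case $v_k=0$. The latter occurs only in codimension $\geq3$.

Let $\sigma_1=a_{23}$. For $2\leq k\leq p$, let
\begin{equation}\label{E:sigma}
\begin{aligned}
\sigma_k&=Q_{k-1}\,P_{[2k+1]\setminus\{2k-1\}}-P_{k-1,2k}\,Q_k\\
&=P_{k-1}\,P_{[2k+1]\setminus\{2k-2\}}-P_{k-1,2k+1}\,P_k .
\end{aligned}
\end{equation}
The two expressions agree because their difference is $A(v_{k-1},v_{k+1})=0$. We set $P_0=Q_0=1$. If $m$ is even, we also set $Q_\ell=1$ and $\sigma_\ell=-P_{\ell-1,m}$.

Let $\cF$ be the set of nonconstant polynomials among $P_k,Q_k,\sigma_k$, for $1\leq k\leq\ell$. Their degrees add up to $\sum_{k=1}^\ell(4k-1)$ for odd $m$, and to $\sum_{k=1}^{\ell-1}(4k-1)+2\ell-1$ for even $m$. In both cases
\begin{equation}\label{E:deg}
\sum_{f\in\cF}\deg f=n .
\end{equation}
Finally, for $1\leq k\leq\ell-1$ put
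\[
\Pi_k=P_{k-1}Q_{k-1}P_{k+1}Q_{k+1},\qquad
R_k=\sigma_k\sigma_{k+1}+\Pi_k,\qquad
y_k=\frac{\sigma_k\sigma_{k+1}}{\Pi_k}.
\]
Part ii) of Theorem \ref{T:main} is contained in the following.

\begin{Thm}\label{T:constr}
The polynomial
\[
h=\prod_{f\in\cF}f\cdot\prod_{k=1}^{\ell-1}R_k
\]
is homogeneous and reduced, and defines a free divisor $D_m\subset\Sk_m$. A basis of $\dlog(D_m)$ consists of the representation vector fields of a basis of the Lie algebra of $G_m$, together with homogeneous vector fields $\theta_1,\dots,\theta_{\ell-1}$, where $\deg\theta_k=\deg R_k+1$.
\end{Thm}

\begin{Remark}
Adjoining a polynomial in the components of a divisor is the idea of the chain rule of Mond--Schulze and Buchweitz--Conca (see \cite[\S4]{BC}, and \cite{BP} for more general lifting). The chain rule does not apply here: $\prod_{f\in\cF}f$ is not free, since the vector fields that rescale its factors separately have poles. The $R_k$ are chosen to cancel those poles. We minimize the number of nonlinear generators, not their degrees, which are larger than in \cite{DP}.
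\end{Remark}

\begin{Example}
For $m=4$,
\[
h=-a_{12}a_{13}a_{14}a_{23}\,(a_{12}a_{34}-a_{13}a_{24})\,\Pf,\qquad
\theta_1=\Pf\cdot\Bigl(a_{34}\frac{\partial}{\partial a_{34}}+a_{24}\frac{\partial}{\partial a_{24}}\Bigr).
\]
The first saving over \cite[Thm.~8.1]{DP} occurs for $m=5$. Here $G_5$ has dimension $9$, and its free off-diagonal entries are $g_{14},g_{15},g_{25},g_{34}$. We have
\[
\sigma_2=a_{12}a_{13}a_{45}-a_{12}a_{14}a_{35}+a_{13}a_{15}a_{24}-a_{14}a_{15}a_{23},
\]
\[
h=a_{12}a_{13}a_{23}\,P_2Q_2\,\sigma_2\,(a_{23}\sigma_2+P_2Q_2),
\]
and a single nonlinear generator suffices.
\end{Example}

The proof uses three lemmas. Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard weights of the diagonal torus.

\begin{Lemma}\label{L:semi}
The members of $\cF$ are irreducible, pairwise nonproportional semi-invariants of $G_m$. Their weights span the same rational vector space as $\varepsilon_1,\dots,\varepsilon_m$. Each $y_k$ is $G_m$-invariant, so each $R_k$ is a homogeneous semi-invariant.
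\end{Lemma}

\begin{proof}
Apart from the polynomials \eqref{E:sigma}, the members of $\cF$ are, up to sign, the Pfaffians of distinct coordinate subspaces. These subspaces are $G_m$-invariant by \eqref{E:G}, and Pfaffians are irreducible.

Let $2\leq k\leq p$. By \eqref{E:G}, $G_m$ preserves the decomposition
\[
\C^{[2k+1]}/\C^{[2k-3]}=\langle e_{2k-1},e_{2k}\rangle\oplus\langle e_{2k-2},e_{2k+1}\rangle .
\]
Let $\pi$ be the projection onto the first summand. By \eqref{E:v}, $A(v_{k-1},\cdot)$ is defined on this quotient, and $\sigma_k=A(v_{k-1},\pi v_{k+1})$. For upper triangular $g$ we have $v_j(g^TAg)=g_{11}\cdots g_{2j-1,2j-1}\,g^{-1}v_j(A)$. Hence $\sigma_k$ is a semi-invariant.

It has degree one in $a_{2k,2k+1}$, with coefficient $P_{k-1}Q_{k-1}$. The first expression in \eqref{E:sigma} shows that $Q_{k-1}$ does not divide it, and the second that $P_{k-1}$ does not. So it is irreducible by Gauss's lemma.

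Put $\omega_k=\varepsilon_1+\dots+\varepsilon_{2k-1}$ for $1\leq k\leq p+1$. Put $\omega_0=-\varepsilon_1$, and $\omega_{\ell+1}=\varepsilon_m$ if $m$ is even. Then $P_kQ_k$ has weight $\omega_k+\omega_{k+1}$ for $0\leq k\leq\ell$, and $\sigma_k$ has weight $\omega_{k-1}+\omega_{k+1}$ for $1\leq k\leq\ell$. So $y_k$ has weight $0$ and is invariant.

The polynomials \eqref{E:sigma} have distinct weights, each with coefficient $2$ at $\varepsilon_1$. They therefore differ from each other and from all Pfaffians. Lastly, the weights of $P_1,Q_1,\sigma_1$ span $\langle\varepsilon_1,\varepsilon_2,\varepsilon_3\rangle$, and those of $P_2,Q_2,P_3,\dots$ then give $\varepsilon_4,\varepsilon_5,\varepsilon_6,\dots$ in turn.
\end{proof}

\subsection*{The Nonlinear Vector Fields}
For $1\leq i\leq\ell-1$, let
\[
\eta_i=\eta_{[2i]},\qquad\eta_i'=\eta_{[2i-1]\cup\{2i+1\}} .
\]
Then $P_i\eta_i$ and $Q_i\eta_i'$ are polynomial vector fields. Although $\eta_i$ and $\eta_i'$ have different poles, they act in the same way on $\cF$.

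\begin{Lemma}\label{L:eta}
For each $f\in\cF$ we have $\eta_i(f)=\eta_i'(f)\in\C f$. Moreover, $\eta_k(y_k)=-y_k$, and $\eta_i(y_k)=0$ for $i\neq k$.
\end{Lemma}

\begin{proof}
Fix $i$, and let $c_k=\max(k-i,0)$. By \eqref{E:schur}, both vector fields have eigenvalue $c_k$ on $P_k$, and on $Q_k$ for $k\leq p$.

On $\sigma_k$, for $k\leq p$, both have eigenvalue $c_{k-1}+c_k$. To see this, we apply \eqref{E:schur} in three cases.
\begin{itemize}
\item If $k\leq i$, all index sets occurring in $\sigma_k$ lie in $[2i+1]$.
\item If $k\geq i+2$, all of them contain $[2i+1]$.
\item If $k=i+1$, use the first expression in \eqref{E:sigma} for $\eta_i$ and the second for $\eta_i'$. In each product the first factor has eigenvalue $0$ and the second has eigenvalue $1$.
\end{itemize}
For even $m$, the eigenvalues on $\sigma_\ell$ and $Q_\ell=1$ are $c_{\ell-1}$ and $0$. Each is less by $c_\ell$ than the general formula gives, which does not affect $y_{\ell-1}$.

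In all cases the eigenvalue on $y_k$ is therefore $2c_k-c_{k-1}-c_{k+1}$. This is $-1$ for $k=i$ and $0$ otherwise.
\end{proof}

\begin{Lemma}\label{L:ideal}
There are homogeneous polynomials $\alpha_k,\beta_k$, of degree $\deg R_k-k$, with $R_k=\alpha_kP_k+\beta_kQ_k$.
\end{Lemma}

\begin{proof}
The ideal $(P_k,Q_k)$ is a complete intersection of codimension two, so the set $\{v_k\neq0\}$ is dense in its zero set. There $dP_k$ and $dQ_k$ are independent, as one sees by differentiating \eqref{E:v} with respect to the entries of columns $2k$ and $2k+1$. A generically reduced complete intersection is reduced. It thus suffices to show that $R_k(A)=0$ when $P_k(A)=Q_k(A)=0$ and $v_k\neq0$.

At such a point, $v_k$ lies in the kernel of $A$ on $\C^{[2k+1]}$. Hence $v_{k+1}=\mu v_k$ for some $\mu\in\C$, possibly $0$. Comparing coefficients of $e_{2k-1}$, and pairing with $e_{2k+2}$, we get
\[
P_{[2k+1]\setminus\{2k-1\}}=\mu P_{k-1},\qquad P_{k+1}=\mu P_{k,2k+2}.
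\]
The first expression in \eqref{E:sigma} now gives
\[
\sigma_k=\mu P_{k-1}Q_{k-1},\qquad\sigma_{k+1}=-P_{k,2k+2}\,Q_{k+1}.
\]
By our conventions, these formulas also hold for $\sigma_1$ and, when $m$ is even, for $\sigma_\ell$. Multiplying them gives $\sigma_k\sigma_{k+1}=-\Pi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:constr}]
We first show that $h$ is reduced. Off the zeros of the members of $\cF$, we have $R_k=\Pi_k(1+y_k)$, and the $dy_k$ are everywhere independent by Lemma \ref{L:eta}. So $\prod R_k$ is reduced there. By Lemma \ref{L:semi}, it remains to check that no $f\in\cF$ divides $R_k$.

Suppose $f$ does. One of $\eta_k,\eta_k'$ has no pole along $\{f=0\}$; call it $\eta$. Since $\eta(f)\in\C f$, the polynomial $\eta(R_k)$ vanishes on $\{f=0\}$. By Lemma \ref{L:eta}, $\eta(R_k)=cR_k-\sigma_k\sigma_{k+1}$ for a constant $c$. Thus $f$ divides both $\sigma_k\sigma_{k+1}$ and $\Pi_k$. These are coprime, a contradiction.

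Next we define the polynomial vector fields
\[
\theta_k=\alpha_k\,(P_k\eta_k)+\beta_k\,(Q_k\eta_k'),
\]
which are homogeneous of degree $\deg R_k+1$. By Lemmas \ref{L:eta} and \ref{L:ideal},
\[
\theta_k(\varphi)=R_k\,\eta_k(\varphi)
\]
for every rational function $\varphi$ of the members of $\cF$. Each $f\in\cF$, and each $R_j$ with $j\neq k$, is an eigenfunction of $\eta_k$. Also $\eta_k(R_k)$ is a polynomial. Hence $\theta_k\in\dlog(D_m)$. The representation vector fields of $G_m$ lie in $\dlog(D_m)$ by Lemma \ref{L:semi}.

We now have $(n-\ell+1)+(\ell-1)=n$ vector fields, and we claim they are independent at every $A$ with $h(A)\neq0$. Suppose
\[
\xi_X(A)+\sum t_k\theta_k(A)=0,
\]
with $X$ in the Lie algebra of $G_m$. Applying $dy_k$ gives $t_k=0$. Applying $df$ for $f\in\cF$ then shows, by Lemma \ref{L:semi}, that $X$ has zero diagonal.

So $X$ is strictly upper triangular and annihilates $A$. It therefore preserves each summand $F_j(A)$ of the splitting in \S\ref{S:lower}, and vanishes on a one-dimensional summand. For $j\leq\ell$ it maps $F_j(A)$ into $F_j(A)\cap\C^{[2j-1]}=\C v_j$, and it kills $v_j$. Hence, for some constants $b_j$,
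\[
X(u)=\sum_{j=1}^\ell b_j\,A(v_j,u)\,v_j\qquad(u\in\C^m).
\]
By \eqref{E:v}, $X_{2j-1,2j+1}=b_jP_{j-1}Q_j$ for $j\leq p$. For even $m$ we also have $X_{m-1,m}=b_\ell P_{\ell-1}P_\ell$. All these entries vanish by \eqref{E:G}. So $X=0$, which proves the claim.

The coefficient determinant of our $n$ vector fields is therefore a nonzero multiple of $h$. Its degree is $n+\sum\deg R_k$, which equals $\deg h$ by \eqref{E:deg}. It is thus a constant multiple of $h$, and Saito's criterion completes the proof.
\end{proof}

\end{document}
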